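# Finite generation over the Steenrod algebra beyond Noetherian loop spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be an $n$-connected loop space whose mod $p$ cohomology is finitely generated as an algebra over the Steenrod algebra, with indecomposables in stage $n$ of the Krull filtration. We prove that $H^*BX$ is finitely generated as an algebra over the Steenrod algebra, with indecomposables in stage $n+1$. The case $n=0$ is due to Castellana, Crespo and Scherer. The result follows from a structure theorem for principal fibrations over spaces with Noetherian cohomology, which also answers their question on connected covers of simply connected finite complexes. For disconnected $p$-Noetherian groups we show that finite generation can fail, and we determine exactly when it holds.

## 1. Introduction

Fix a prime $p$. Cohomology has coefficients in $k=\mathbb F_p$, and $\mathcal A$ is the Steenrod algebra. An unstable algebra is *$\mathcal A$-finite* if it is finitely generated as an algebra over $\mathcal A$. We write $Q$ for indecomposables and $\mathcal U_0\subset\mathcal U_1\subset\cdots$ for the Krull filtration of the category of unstable modules. A *$p$-Noetherian group* is a loop space $X\simeq\Omega BX$ with $BX$ $p$-complete and $H^*X$ Noetherian.

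### Previous results

Dwyer and Wilkerson [DW] proved that $H^*BX$ is Noetherian when $X$ is a $p$-compact group. To my knowledge, the best results on $\mathcal A$-finiteness are the following, all due to Castellana, Crespo and Scherer.

* The main theorems of [CCS3] (Theorems 5.1 and 3.3) state that if $X$ is a $p$-Noetherian group, then $H^*BX$ is $\mathcal A$-finite and $QH^*BX\in\mathcal U_1$. For disconnected $X$ this needs a correction, given in Theorem D.
* $\mathcal A$-finiteness passes from fibre and base to total space in fibrations of $H$-spaces. In particular it holds for connected covers of finite $H$-spaces [CCS2].
* Section 4 of [CCS3] treats Eilenberg–Mac Lane fibres over a base with *finite* cohomology. It gives $\mathcal A$-finiteness for the $n$-connected cover of an $(n-1)$-connected finite complex.

The introduction of [CCS2] asks whether $\mathcal A$-finiteness holds for all finite Postnikov pieces, and for all connected covers of finite complexes.

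### New results

The first theorem extends the main theorems of [CCS3] to every stage of the Krull filtration.

**Theorem A.** *Let $n\ge0$, and let $X\simeq\Omega BX$ be an $n$-connected loop space such that $H^*X$ is $\mathcal A$-finite and $QH^*X\in\mathcal U_n$. Then $H^*BX$ is $\mathcal A$-finite and $QH^*BX\in\mathcal U_{n+1}$.*

It follows from a more precise statement. For a map $R\to M$ of connected graded algebras, put $M/\!/R=M/R^+M$. Let $M_{(N)}\subset M$ be the subalgebra generated in degrees $\le N$, and put $M^{(N)}=M/\!/M_{(N)}$.

**Theorem B.** *Let $G\to E\to B$ be a principal fibration. Assume that $B$ is connected with $H^*B$ Noetherian, and that $G$ is a connected loop space with $H^*G$ $\mathcal A$-finite. Then:*

1. *$H^*G$ is a finitely generated $H^*E$-module.*
2. *The Serre spectral sequence degenerates at a finite page.*
3. *For all large $N$, the algebra $H^*E$ is a free module over a Noetherian subalgebra $R$ such that restriction induces $H^*E/\!/R\cong (H^*G)^{(N)}$.*
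4. *The map $QH^*E\to QH^*G$ is bijective in large degrees. Hence $H^*E$ is $\mathcal A$-finite, and $QH^*E\in\mathcal U_j$ if and only if $QH^*G\in\mathcal U_j$.*

This answers the second question of [CCS2] for all simply connected complexes. It also applies to $BG$ for connected compact Lie groups $G$.

**Corollary C.** *Let $B$ be simply connected with $H^*B$ Noetherian. For every $n\ge2$, the cohomology of the $n$-connected cover $B\langle n\rangle$ is $\mathcal A$-finite, with indecomposables in $\mathcal U_{n-2}$.*

For $p$-Noetherian groups we obtain a complete answer, together with a tensor decomposition. The group $W=[B\mathbb Z/p,X]_*$ is then a finite $k$-vector space, on which $\pi_0X$ acts by conjugation.

**Theorem D.** *For a $p$-Noetherian group $X$ the following are equivalent:*

1. *$\pi_0X$ acts trivially on $W$;*
2. *$H^*BX$ is $\mathcal A$-finite;*
3. *$QH^*BX\in\mathcal U_1$;*
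4. *$QH^*BX\in\mathcal U_n$ for some $n$.*

*When these hold, there is for all large $N$ an isomorphism of graded algebras*
$$H^*BX\cong R\otimes \big(H^*K(\mathbb Z^r,3)\big)^{(N)},\qquad r=\dim W,$$
*where $R$ is Noetherian. The second factor is free graded-commutative.*

For example, $BX=(K(\mathbb Z/p,2)^p)_{h\mathbb Z/p}$, with the cyclic permutation action, defines a $p$-Noetherian group for which $W$ is the regular representation. Thus the two main theorems of [CCS3], as stated in the arXiv version, fail for this disconnected $X$. The proof there takes the fibration $K(P,2)\to BX\to B$ of Section 6 to be principal, which requires $\pi_1B$ to act trivially on $P$.

The first question of [CCS2] has a negative answer even for simply connected spaces.

**Proposition E.** *There is a simply connected space $Z$ with $\Omega Z\simeq S^1\times K(\mathbb Z/p,1)\times K(\mathbb Z/p,2)$ such that $H^*Z$ is not $\mathcal A$-finite.*

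So the connectivity hypothesis of Theorem A cannot be lowered for $n=0$ or $n=1$. I do not claim that it is optimal for larger $n$.

## 2. Conventions and quoted results

Unless stated otherwise, algebras are graded-commutative, connected and of finite type. Such an algebra $M$ is Noetherian if and only if $QM$ is finite. If $M$ is unstable, it is $\mathcal A$-finite if and only if $QM$ is a finitely generated $\mathcal A$-module.

We use the following facts from [Sch]. Submodules of finitely generated unstable modules are finitely generated. Each $\mathcal U_n$ is a Serre class containing the finite modules. Every finitely generated unstable module lies in some $\mathcal U_n$. In particular, a map with finite kernel and cokernel preserves and reflects both finite generation and membership in $\mathcal U_n$.

An *Artinian $p$-group* will mean a finite direct sum of cyclic $p$-groups and copies of $\mathbb Z/p^\infty$. We write $\mathsf P_A$ for $A$-nullification.

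**(F1)** [CCS1, §§5 and 7]. Let $X$ be a connected $H$-space with $H^*X$ $\mathcal A$-finite. Then $QH^*X\in\mathcal U_n$ if and only if $\Omega^{n+1}X$ is $B\mathbb Z/p$-null. In that case $\mathsf P_{B\mathbb Z/p}X$ has finite cohomology. Moreover, the homotopy groups of the fibre of $X\to\mathsf P_{B\mathbb Z/p}X$ are Artinian $p$-groups, concentrated in degrees $1,\dots,n+1$.

**(F2)** [CCS2]. If the fibre and base of an $H$-fibration have $\mathcal A$-finite cohomology, so does the total space. Hence a connected $H$-space has $\mathcal A$-finite cohomology if it has finitely many nonzero homotopy groups, each an Artinian $p$-group or a finitely generated $\mathbb Z_p$-module.

**(F3)** Let $Z$ be connected, with $\pi_1Z$ a finite $p$-group. Suppose that the identity component of $\Omega Z$ has $\mathcal A$-finite cohomology, with indecomposables in $\mathcal U_n$. Then the fibration
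$$F\to Z\to Z_0=\mathsf P_{\Sigma B\mathbb Z/p}Z$$
has the following properties:

* $\pi_1Z\cong\pi_1Z_0$;
* the groups $\pi_iF$ are Artinian $p$-groups, concentrated in degrees $2,\dots,n+2$;
* $\Omega Z_0$ is $B\mathbb Z/p$-null and has finite cohomology;
* $H^*Z_0$ is Noetherian.

The first three follow from (F1) and the equivalence $\Omega Z_0\simeq\mathsf P_{B\mathbb Z/p}\Omega Z$ [Fa, 3.A.1]. For the last, $p$-completion preserves the fibration $\widetilde Z_0\to Z_0\to B\pi_1Z_0$ [BK, II.5.1]. So $(Z_0)^\wedge_p$ is the classifying space of a $p$-compact group and has the same cohomology as $Z_0$, and [DW] applies. Compare [CCS3, Theorem 1.9].

## 3. Splitting the Serre spectral sequence

We use a coaction to split off the non-Noetherian part of the spectral sequence. Coactions are used in a related way in group cohomology by Broto and Henn [BH].

Let $D$ be a connected Hopf algebra and $M$ a $D$-comodule algebra with coaction $\rho$. Its *coinvariants* form the subalgebra $M^{\rm co}=\{x:\rho x=x\otimes1\}$. Its *orbit map* is $(\varepsilon\otimes1)\rho:M\to D$.

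**Lemma 3.1 (Milnor–Moore).** *Suppose the orbit map is onto, and let $s$ be any graded linear section of it. Then $M/\!/M^{\rm co}\cong D$, and the map*
$$M^{\rm co}\otimes D\to M,\qquad x\otimes u\mapsto x\,s(u),$$
*is bijective. If moreover the orbit map induces an isomorphism $M^{(N)}\cong D$, then $M^{\rm co}=M_{(N)}$.*

*Proof.* By [MM, Theorem 4.7], $M\cong M^{\rm co}\otimes D$ as $M^{\rm co}$-modules. The surjection $M/\!/M^{\rm co}\to D$ is therefore bijective, by counting dimensions. The displayed map is onto by Nakayama's lemma, hence bijective.

In the last case $D$ vanishes in degrees $1,\dots,N$, so $M_{(N)}\subset M^{\rm co}$. Also $M=M_{(N)}\,s(D)$ by Nakayama's lemma, which forces equality. ∎

**Lemma 3.2.** *Let $H^*B$ and $A_1$ be Noetherian. Let $\mathcal M$ be a finitely generated $A_1$-module on which $\pi_1B$ acts $A_1$-linearly through a finite $p$-group. Then $H^*(B;\mathcal M)$ is a finitely generated $H^*B\otimes A_1$-module. In particular, a regular cover of $B$ whose deck group is a finite $p$-group has Noetherian cohomology.*

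*Proof.* The augmentation ideal of the group algebra of a finite $p$-group is nilpotent. Its powers give a finite filtration of $\mathcal M$ whose quotients are finitely generated $A_1$-modules with trivial action. Apply the long exact sequences. For the last assertion, take $A_1=k$ and let $\mathcal M$ be the regular representation. ∎

**Proposition 3.3.** *Let $F\to E\to B$ be a fibration of connected spaces with $H^*B$ Noetherian. Assume that $U=H^*F$ has finite type and that $\pi_1B$ acts on $U$ through a finite $p$-group. Let $A\subset U$ be the image of $H^*E$.*

*Let a connected topological group $G$, with $H^*G$ of finite type, act on $E$ over $B$. Let $D$ be a quotient Hopf algebra of $H^*G$, and take coinvariants with respect to $D$. Assume:*

* *(i) the orbit map $H^*E\to D$ is onto;*
* *(ii) $U^{\rm co}$ is Noetherian;*
* *(iii) $U$ is integral over $A$.*

*Then the Serre spectral sequence degenerates at a finite page, and $R=(H^*E)^{\rm co}$ is Noetherian. Moreover $H^*E$ is free over $R$, we have $H^*E/\!/R\cong D$, and $QH^*E\to QD$ is bijective in large degrees.*

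*Proof.* Choose a linear section $s:D\to H^*E$. Restricting to $F$ gives sections for the comodule algebras $A$ and $U$. By Lemma 3.1 the map $U^{\rm co}\otimes_{A^{\rm co}}A\to U$ is bijective. Hence
$$U^{\rm co}/\!/A^{\rm co}\cong U/\!/A .$$
The left side is a finitely generated algebra by (ii). Every element of positive degree on the right is nilpotent by (iii). So this algebra is finite. By (ii), finitely many elements of $(A^{\rm co})^+$ generate the ideal $(A^{\rm co})^+U^{\rm co}$. They generate a Noetherian subalgebra $A_1\subset A^{\rm co}$ over which $U^{\rm co}$ is a finitely generated module.

The action $E\times G\to E$ is a map over $B$. Thus the pages $\mathsf E_r$ of the Serre spectral sequence are $D$-comodule algebras, and the differentials are comodule maps. The classes $s(u)|_F\in\mathsf E_r^{0,*}$ are permanent cycles and give a section of the orbit map of $\mathsf E_r$.

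Put $R_r=\mathsf E_r^{\rm co}$. Lemma 3.1 gives an isomorphism of complexes
$$(R_r\otimes D,\ d_r\otimes1)\cong(\mathsf E_r,d_r).$$
It follows that $H(R_r)\otimes D\cong\mathsf E_{r+1}$. So $H(R_r)$ injects into $R_{r+1}$, and the two are equal by counting dimensions.

The monodromy preserves $U^{\rm co}$ and fixes $s(D)|_F$. Hence $\mathsf E_2=H^*(B;U^{\rm co})\otimes D$. The first factor consists of coinvariants, so $R_2=H^*(B;U^{\rm co})$.

By Lemma 3.2, $R_2$ is a finitely generated module over the Noetherian ring $H^*B\otimes A_1$, which acts through permanent cycles. The boundaries form an ascending chain of submodules of $R_2$, and this chain stabilizes. So $d_r=0$ for large $r$. Also $R_\infty$ is a finitely generated $H^*B\otimes A_1$-module, hence a Noetherian algebra.

Give $R$ the induced filtration. Then $\operatorname{gr}R\subset R_\infty$. By Lemma 3.1 both have the same dimension in each degree, so they are equal. Thus $R$ is Noetherian. The other assertions follow from Lemma 3.1 and the exact sequence $QR\to QH^*E\to QD\to0$. ∎

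**Corollary 3.4.** *Let $G\to E\to B$ be a principal fibration of connected spaces, with $H^*B$ Noetherian and $H^*G$ of finite type. Suppose $H^*G$ is a finitely generated $H^*E$-module. Then parts 2 and 3 of Theorem B hold, with $R$ containing all $H^*G$-coinvariants of $H^*E$. Moreover $QH^*E\to QH^*G$ is bijective in large degrees.*

*Proof.* The map $QH^*E\to QH^*G$ is onto in degrees $>N$ once $N$ is large. Apply Proposition 3.3 with $F=G$ and the quotient Hopf algebra $D=(H^*G)^{(N)}$. The monodromy is trivial because $G$ is connected. Condition (ii) holds because $(H^*G)^{\rm co}=(H^*G)_{(N)}$ by Lemma 3.1. ∎

## 4. Proof of Theorem B

By Corollary 3.4 it remains to prove part 1.

We use the Eilenberg–Moore spectral sequence of a fibre sequence $Y\to Y'\to K$, with $K$ simply connected and cohomology of finite type. It is a natural spectral sequence of algebras
$$\operatorname{Tor}^{H^*K}(H^*Y',k)\Longrightarrow H^*Y,$$
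and its filtration is finite in each degree. Differentials lower the homological degree by at least $2$, so $\operatorname{Tor}_0$ and $\operatorname{Tor}_1$ consist of permanent cycles.

Let $K=K(\Pi,m)$, where $m\ge2$ and $\Pi$ is an Artinian $p$-group. Let $G\to G'\to K$ be a fibre sequence of connected loop spaces and loop maps, with $U'=H^*G'$ of finite type. Put $S=H^*K$, and let $\phi:S\to U'$ be the induced map. Its Hopf kernel is
$$L=\{x\in S:(1\otimes\phi)\Delta x=x\otimes1\}.$$
For $l\in L^+$, let $\sigma l\in\operatorname{Tor}_1^S(U',k)$ be the class of the bar element $[l]$.

The next lemma is L. Smith's computation [Sm1, Sm2], also used in [CCS2]. We recall the argument in the form we need.

**Lemma 4.1.** *The algebra $L$ is free graded-commutative. For suitable free generators $l_1,l_2,\dots$, the $\mathsf E_\infty$-term of the Eilenberg–Moore spectral sequence converging to $H^*G$ is generated by the image of $U'$ and the classes $\sigma l_j$. Each $\sigma l_j$ is nilpotent.*

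*Proof.* By Serre and Cartan, $S$ is free graded-commutative on primitive generators, and is polynomial if $p=2$. By the structure theory of Hopf algebras [MM], its Hopf subalgebra $L$ is also free and primitively generated. Furthermore $\phi(S)=S/\!/L$, the algebra $S$ is free over $L$, and $U'$ is free over $\phi(S)$. Change of rings gives
$$\mathsf E_2\cong(U'/\!/S)\otimes\operatorname{Tor}^L(k,k).$$
If $p=2$, the second factor is exterior on the $\sigma l_j$, and we are done.

Let $p$ be odd. Choose a basis $x_i$ of the odd primitives of $L$, with $|x_i|=2a_i+1$, and put $y_i=\beta\mathcal P^{a_i}x_i\in L$. The operation $x\mapsto\beta\mathcal P^{(|x|-1)/2}x$ sends distinct odd Cartan generators of $S$ to distinct even Cartan generators. So the $y_i$ are independent in $QS$, hence in $QL$. Complete the $x_i,y_i$ to free generators of $L$ by even elements $z_j$. Then $\operatorname{Tor}^L(k,k)$ is the tensor product of divided power algebras on the $\sigma x_i$ and exterior algebras on the $\sigma y_i$ and $\sigma z_j$.

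The divided powers survive to $\mathsf E_{p-1}$, where, up to a unit,
$$d_{p-1}\gamma_t(\sigma x_i)=\sigma y_i\cdot\gamma_{t-p}(\sigma x_i)\qquad(t\ge p).$$
This is the classical formula for the path fibration over $K(\mathbb Z/p,2a_i+1)$ [Sm1, Sm2]. It applies here by naturality, because $x_i$ vanishes on $G'$. Therefore
$$\mathsf E_p=(U'/\!/S)\otimes\bigotimes_i k[\sigma x_i]/(\sigma x_i)^p\otimes\bigotimes_j\Lambda(\sigma z_j).$$
This is generated by permanent cycles, so it equals $\mathsf E_\infty$. ∎

*Proof of Theorem B, part 1.* Let $B\to BG$ classify the fibration. Apply (F3) to $BG$, and take the Moore–Postnikov tower of $BG\to Z_0$. Since $Z_0$ is simply connected, this is a finite tower of principal fibrations of simply connected spaces. Its fibres are spaces $K(\Pi,m)$ as above. The loop spaces of all stages have cohomology of finite type.

For each stage $Z$ we prove by induction that $H^*\Omega Z$ is a finitely generated module over the cohomology of the fibre of $B\to Z$. For $Z_0$ this is clear, since $H^*\Omega Z_0$ is finite.

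For the inductive step, let $Z$ be the fibre of $\kappa:Z'\to K(\Pi,m+1)$. Change notation so that $G=\Omega Z$ and $G'=\Omega Z'$, and so that $E$ and $E'$ are the fibres of $B\to Z$ and $B\to Z'$. There is a map of fibre sequences
$$
\begin{array}{ccccc}
G&\to&G'&\xrightarrow{\ \Omega\kappa\ }&K\\
\downarrow&&\downarrow&&\|\\
E&\to&E'&\xrightarrow{\ h\ }&K .
\end{array}
$$

Explicitly, a point of $E'$ is a point of $B$ together with a path $\gamma$ from its image in $Z'$ to the base point. The lift $B\to Z$ provides a nullhomotopy of $B\to K(\Pi,m+1)$. The map $h$ concatenates this nullhomotopy with $\kappa\gamma$, giving a loop in $K(\Pi,m+1)$. Thus $h(e\cdot g)\simeq h(e)\cdot\Omega\kappa(g)$ as maps $E'\times G'\to K$.

Put $M=H^*E'$. For $l\in L$, the $U'$-coaction on $M$ therefore satisfies
$$\rho(h^*l)=(h^*\otimes\phi)\Delta l=h^*l\otimes1 .$$
By the inductive hypothesis and Corollary 3.4, the $U'$-coinvariants of $M$ lie in a Noetherian subalgebra. So there is a $t$ such that every $h^*l_j$ lies in the ideal generated by $h^*l_1,\dots,h^*l_t$. For all but finitely many $j$ we have $|l_j|>|l_1|,\dots,|l_t|$, and then
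$$h^*l_j=\sum_{i\le t}m_{ji}\,h^*l_i\qquad\text{with } m_{ji}\in M^+ .$$

With the appropriate signs, $[l_j]-\sum_i\pm m_{ji}[l_i]$ is a cycle in the bar construction. It defines an element of $\operatorname{Tor}_1^S(M,k)$, which is a permanent cycle.

Let $\mathsf E_\infty(E)\to\mathsf E_\infty(G)$ be the map of limit terms of the two Eilenberg–Moore spectral sequences. Our permanent cycle maps to $\sigma l_j-\sum_i\pm m_{ji}\,\sigma l_i$. Hence all but finitely many $\sigma l_j$ vanish in the quotient
$$\mathsf E_\infty(G)/\!/\mathsf E_\infty(E).$$

By Lemma 4.1, this quotient is generated by the image of $U'/\!/M$ and by finitely many nilpotent elements. The algebra $U'/\!/M$ is finite by induction, so the quotient is finite. By Nakayama's lemma, $\mathsf E_\infty(G)$ is a finitely generated $\mathsf E_\infty(E)$-module. Lifts of its generators generate $H^*G$ over $H^*E$. ∎

## 5. Proofs of Theorem A and Corollary C

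*Proof of Theorem A.* By (F3) there is a fibration $F\to BX\to B$ with $H^*B$ Noetherian. The homotopy groups of $F$ are Artinian $p$-groups in degrees $2,\dots,n+2$. We show that this fibration is principal.

Let $C$ be the homotopy cofibre of $BX\to B$. That map is $2$-connected, and $BX\to *$ is $(n+2)$-connected. By the Blakers–Massey theorem, $F\to\Omega C$ is $(n+3)$-connected. Let $Z$ be the $(n+3)$-rd Postnikov section of $C$. Then $F\to\Omega Z$ is an equivalence, so $BX$ is the fibre of $B\to Z$.

By (F2), the loop space $F\simeq\Omega Z$ has $\mathcal A$-finite cohomology. Since $\Omega^{n+2}F$ is homotopically discrete, (F1) gives $QH^*F\in\mathcal U_{n+1}$. Apply Theorem B. ∎

*Proof of Corollary C.* Let $B[n]$ be the $n$-th Postnikov section of $B$. Then $B\langle n\rangle\to B$ is principal, with fibre $G=\Omega B[n]$.

As $H^*B$ has finite type, the homotopy groups of $B^\wedge_p$ are finitely generated $\mathbb Z_p$-modules. Apply the exact sequence [BK, VI.5.1]
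$$0\to\operatorname{Ext}(\mathbb Z/p^\infty,\pi_iY)\to\pi_i(Y^\wedge_p)\to\operatorname{Hom}(\mathbb Z/p^\infty,\pi_{i-1}Y)\to0$$
to $Y=B$ and $Y=G$. It shows that $G^\wedge_p$ has finitely many nonzero homotopy groups, all finitely generated over $\mathbb Z_p$. So $H^*G$ is $\mathcal A$-finite by (F2). Since $\Omega^{n-1}G$ is homotopically discrete, $QH^*G\in\mathcal U_{n-2}$ by (F1). Apply Theorem B. ∎

## 6. Proof of Theorem D

Let $X$ be a $p$-Noetherian group. The group $\pi=\pi_0X$ is a finite $p$-group [CCS3, Remark 1.2]. By (F3), the space $E=BX$ sits in a fibration
$$K(P,2)\to E\to B,\tag{1}$$
where $P$ is an Artinian $p$-group, $\pi_1B=\pi$, and $H^*B$ is Noetherian. Since $\Omega B$ is $B\mathbb Z/p$-null, there are isomorphisms of $\pi$-modules
$$W\cong[\Sigma B\mathbb Z/p,K(P,2)]_*\cong\{x\in P:px=0\}.$$

Put $U=H^*K(P,2)$ and $U_W=H^*K(W,2)$. Let $\theta\iota_3$, for $\theta\in\Theta$, be the Serre–Cartan generators of $H^*K(\mathbb Z,3)$. By the Serre–Cartan computation, $U$ is free graded-commutative. Its generators are a basis of $U^2$ together with the classes $\theta y$, where $\theta\in\Theta$ and $y$ runs over a basis of $U^3=\operatorname{Ext}(P,k)$. Moreover $\beta U^3=0$.

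The restriction $U^3\to U_W^3$ is onto, by right exactness of $\operatorname{Ext}$. Both sides have dimension $r$, so it is bijective. Thus for $N\ge2$,
$$U^{(N)}\xrightarrow{\ \cong\ }U_W^{(N)}\cong\big(H^*K(\mathbb Z^r,3)\big)^{(N)}.\tag{2}$$

### 6.1. Trivial action

We need two elementary lemmas.

**Lemma 6.1.** *Let $F\to E\to B_1$ be a fibration of connected spaces. Put $M=H^*B_1$ and $J=\ker(M\to H^*E)$. If a class of $H^{j-1}F$ transgresses to an element of $M^+J$, then it extends to $E$.*

*Proof.* Elements of $J$ of degree $<j$ vanish on the $j$-th page of the Serre spectral sequence. So $d_j$ vanishes on the class. ∎

**Lemma 6.2.** *Let $J\subset M^+$ be an ideal such that $J\to QM$ is onto in large degrees. Then $J\cap(M^+)^2=M^+J$ in large degrees.*

*Proof.* Choose elements $j_\alpha\in J$ mapping to a basis of the image of $J$ in $QM$. The algebra $M/(j_\alpha)$ is Noetherian, so $J$ is generated by the $j_\alpha$ and finitely many further elements. In large degrees, every element of $J$ is therefore congruent modulo $M^+J$ to a linear combination of the $j_\alpha$. If the element is decomposable, that combination is zero. ∎

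**Proposition 6.3.** *Consider any fibration (1) with $P$ an Artinian $p$-group, $\pi=\pi_1B$ a finite $p$-group and $H^*B$ Noetherian. Suppose that $\pi$ acts trivially on $W=\{x\in P:px=0\}$. Then $QH^*E\to QU$ is bijective in large degrees. For large $N$ there is an algebra isomorphism $H^*E\cong R\otimes U^{(N)}$ with $R$ Noetherian.*

*Proof.* The fibration is classified by a class in the twisted cohomology group $H^3(B;P)$. Push this class forward to $P_1=P/W$. This gives a factorization $E\to B_1\to B$, in which $B_1\to B$ has fibre $K(P_1,2)$ and $E\to B_1$ has fibre $K(W,2)$. The latter fibration is principal because $\pi$ acts trivially on $W$. So $K(W,2)$ acts on $E$ over $B$.

*Step 1: it suffices to show that $QH^*E\to QU$ is onto in large degrees.*

Assume this. We apply Proposition 3.3 to (1), with $G=K(W,2)$, $D=U_W^{(N)}$ and $N$ large. Condition (i) follows from (2). Condition (ii) holds because $U^{\rm co}=U_{(N)}$, by (2) and Lemma 3.1.

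For (iii), pull back to the universal cover $\widetilde B$, whose cohomology is Noetherian by Lemma 3.2. The fibration $\widetilde E\to\widetilde B$ is principal, so $U$ is finite over $H^*\widetilde E$ by Theorem B. It remains to see that $H^*\widetilde E$ is integral over $H^*E$.

Let $x\in H^{2j}\widetilde E$, and let $t$ generate $H^2\mathbb CP^\infty$. Take the Evens norm [Ev, FM] of $t^j-x$ for the covering $\widetilde E\times\mathbb CP^\infty\to E\times\mathbb CP^\infty$. It pulls back to $\prod_{g\in\pi}(t^j-gx)$. So the elementary symmetric functions of the classes $gx$ come from $H^*E$, and $x$ is integral. Classes of odd degree are integral because their squares are.

Proposition 3.3 and (2) now give the assertion about $Q$. Since $D$ is free graded-commutative, the section in Lemma 3.1 can be chosen multiplicative. This gives the tensor decomposition.

*Step 2: surjectivity in large degrees.*

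We induct on the least $e$ such that $p^eP$ is divisible.

Suppose $e=0$. Then $U^1=U^2=0$, and $\pi$ acts trivially on $U^3\cong U_W^3$. So all generators $\theta y$ are transgressive. Their transgressions lie in $J=\ker(H^*B\to H^*E)$. This ideal is finitely generated, so $J=(H^+B)J$ in large degrees. By Lemma 6.1, all generators of large degree extend to $E$.

Suppose $e>0$. The $\pi$-module $P_1$ is isomorphic to $pP\subset P$, so the proposition holds for $B_1\to B$ by induction. Thus, with $M=H^*B_1$,
$$QM\to QH^*K(P_1,2)\quad\text{is bijective in large degrees.}\tag{3}$$

Let $J=\ker(M\to H^*E)$. For $\lambda\in W^*$, the class $\iota_\lambda\in U_W^2$ transgresses to a class $\kappa_\lambda\in J$ of degree $3$. By naturality of transgression, the restrictions of the $\kappa_\lambda$ span the kernel of $H^3K(P_1,2)\to U^3$. This map is zero, because its composite with the isomorphism $U^3\to U_W^3$ is zero. So the restrictions span $H^3K(P_1,2)$. Since $J$ is stable under $\mathcal A$, (3) shows that $J\to QM$ is onto in large degrees.

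The generators of $U_W$ of degree at least $3$ are the classes $\theta\beta\iota_\lambda$, with $\lambda$ in a basis of $W^*$. They transgress to $\pm\theta\beta\kappa_\lambda\in J$. These elements restrict to zero on $K(P_1,2)$, because $\beta$ vanishes on $H^3K(P_1,2)$. In large degrees they are therefore decomposable by (3), and so lie in $M^+J$ by Lemma 6.2.

By Lemma 6.1, $QH^*E\to QU_W$ is onto in large degrees. By (2), so is $QH^*E\to QU$. ∎

Since $QU$ is finitely generated and lies in $\mathcal U_1$, condition 1 of Theorem D implies conditions 2 and 3 and the tensor decomposition. Each of conditions 2 and 3 implies condition 4. It remains to show that condition 4 fails when the action is nontrivial.

### 6.2. Nontrivial action

The obstruction is a form of Richman's theorem [Ri] that modular vector invariants are not generated in bounded degree.

Let $\Gamma\ne1$ be a $p$-subgroup of $GL(W)$, and put $\operatorname{Tr}=\sum_{g\in\Gamma}g$. Let $\mathcal O_d$ be the symmetric algebra on the dual of $W^d$, and let $I=(\mathcal O_d^\Gamma)^+$.

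**Lemma 6.4.** *Put $q=(|\Gamma|-1)\dim W$. For $d\ge m\ge q$, the elements $\operatorname{Tr}f$, with $f$ of polynomial degree $m$, span a subspace of dimension at least $\binom dm$ in $\mathcal O_d^\Gamma/I^{q+1}$.*

*Proof.* Everything is $\mathbb N^d$-graded by the degrees in the $d$ vector variables. It suffices to find, for any $m$ of these variables, a multilinear form $f$ in them with $\operatorname{Tr}f\notin I^{q+1}$.

Choose $1\ne\tau\in\Gamma$. As $\tau$ is unipotent, there are vectors $v$ and $w\ne0$ with $\tau v=v+w$ and $\tau w=w$. An invariant multilinear form $\varphi$ of positive degree satisfies $\varphi(v,w,\dots,w)=\varphi(v+w,w,\dots,w)$. Hence $\varphi(w,\dots,w)=0$.

A multilinear element of $I^{q+1}$ is a sum of products of $q+1$ such forms in disjoint sets of variables. It therefore vanishes on every tuple with at most $q$ entries different from $w$.

Let $v_1,\dots,v_r$ be a basis of $W$, and put $u=v_1\otimes\cdots\otimes v_r$. The tensors $gu$, for $g\in\Gamma$, are pairwise non-proportional, since a unipotent map with a basis of eigenvectors is the identity. So the tensors $(gu)^{\otimes(|\Gamma|-1)}$ are linearly independent. Indeed, for fixed $g$ and each $g'\ne g$, choose a functional that kills $g'u$ but not $gu$, and take the tensor product of these functionals.

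It follows that $t=w^{\otimes(m-q)}\otimes u^{\otimes(|\Gamma|-1)}$ satisfies $\sum_g gt\ne0$. Choose a multilinear form $f$ that does not vanish on this sum. Then $(\operatorname{Tr}f)(t)\ne0$, so $\operatorname{Tr}f\notin I^{q+1}$. ∎

Now let $\Gamma\ne1$ be the image of $\pi$ in $GL(W)$, and let $E'\to E$ be the corresponding regular $\Gamma$-cover. Let $A$ and $A'$ be the images of $H^*E$ and $H^*E'$ in $U_W$. The ordinary transfer gives
$$\operatorname{Tr}A'\subset A\subset U_W^\Gamma.\tag{4}$$
Proposition 6.3 applies to $E'$, by Lemma 3.2. So $QA'\to QU_W$ has finite cokernel.

We use Lannes' functor $T_V$ for $V=k^d$; see [Sch]. It is left adjoint to $H^*BV\otimes-$, both on unstable modules and on (not necessarily connected) unstable algebras. It is exact and commutes with tensor products. There is a natural splitting
$$T_VM\cong\bigoplus_{j\ge0}(\bar T^jM)^{\oplus\binom dj},\tag{5}$$
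and $M\in\mathcal U_n$ if and only if $\bar T^{n+1}M=0$. The algebra $T_VU_W\cong H^*\operatorname{map}(BV,K(W,2))$ has finite type. Hence so does each $\bar T^jQA$.

The evaluation pairing $V\otimes W^d\to W$ defines a map $BV\wedge B(W^d)\to K(W,2)$. By adjunction we get a $\Gamma$-equivariant map of unstable algebras $T_VU_W\to H^*B(W^d)$. Its image contains all classes of degree one, so it is onto. Dividing by nilpotent elements gives a surjection of graded algebras
$$\psi:T_VU_W\to\mathcal O_d .$$
Here linear forms have degree $1$ if $p=2$, and degree $2$ otherwise.

Because the pairing is defined on the smash product, $\psi$ sends $T_V(U_W^+)$ into $\mathcal O_d^+$. For the same reason it vanishes on the summand $U_W^+$, indexed by $j=0$ in (5). So $\psi$ induces a surjection $T_VQU_W\to Q\mathcal O_d$ that vanishes on the summand $QU_W$.

The functor $\bar T$ kills finite modules, so $T_VQA'\to T_VQU_W$ is onto on all summands with $j>0$. Hence $T_VQA'\to Q\mathcal O_d$ is onto, and $\psi(T_VA')=\mathcal O_d$. By (4), the algebra $C_d=\psi(T_VA)$ satisfies
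$$\operatorname{Tr}\mathcal O_d\subset C_d\subset\mathcal O_d^\Gamma.\tag{6}$$

Suppose that $QH^*E\in\mathcal U_n$. Then $QA\in\mathcal U_n$. The space $QC_d$ is a quotient of $T_VQA$. By (5), its dimension in any fixed degree is $O(d^n)$ as $d\to\infty$. Consequently $C_d/(C_d^+)^{q+1}$ has dimension $O(d^{nq})$ in any fixed degree.

On the other hand, $(C_d^+)^{q+1}\subset I^{q+1}$. By (6) and Lemma 6.4, the dimension of $C_d/(C_d^+)^{q+1}$ in polynomial degree $m\ge q$ is at least $\binom dm$. Taking also $m>nq$ gives a contradiction. This completes the proof of Theorem D. ∎

## 7. Proof of Proposition E

Let $\mathcal L\simeq K(\mathbb Z/p,3)\times K(\mathbb Z/p,2)$ be the free loop space of $K(\mathbb Z/p,3)$. Let $Z=\mathcal L_{hS^1}$ be the Borel construction for the rotation action. The fibration $\mathcal L\to Z\to\mathbb CP^\infty$ has a section, given by a constant loop. So $Z$ is simply connected and $\Omega Z$ has the stated homotopy type.

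The circle action defines a derivation $\partial$ of $H^*\mathcal L$ of degree $-1$. It commutes with Steenrod operations up to sign, and satisfies $\partial\iota_3=\iota_2$ and $\partial\iota_2=0$. By the Gysin sequence of the circle bundle $\mathcal L\to Z$, the image $A$ of $H^*Z\to H^*\mathcal L$ satisfies
$$\operatorname{im}\partial\subset A\subset\ker\partial .$$

Let $\bar U$ be the quotient of $H^*\mathcal L$ by the $p$-th powers of all elements of positive degree. It inherits $\partial$ and the Steenrod operations. Grade $\bar U$ by word length in the Serre–Cartan generators. An admissible operation applied to a fundamental class gives a generator, a $p$-th power, or zero. So $\partial$ and the Steenrod operations preserve word length on $\bar U$.

Suppose $H^*Z$ is $\mathcal A$-finite. Then for some $c$, the image of $A$ in $\bar U$ lies in the subalgebra generated by $\partial$-cycles of word length at most $c$.

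Take $m>c$, and choose distinct Serre–Cartan generators $\theta_1\iota_2,\dots,\theta_m\iota_2$. Then the classes $x_i=\theta_i\iota_3$ are also generators, and $z_i=\partial x_i=\pm\theta_i\iota_2$. All the remaining generators generate a $\partial$-stable ideal of $\bar U$. Pass to the quotient by this ideal. Give it the $\mathbb N^m$-grading in which $x_i$ and $z_i$ have degree the $i$-th basis vector. The derivation $\partial$ preserves this grading.

Consider a cycle whose multidegree is the indicator vector of a nonempty set $\Sigma$. Its coefficient on $\prod_{i\in\Sigma}x_i$ is zero. Indeed, $\partial$ raises the number of factors $z_i$ by one, and does not kill this monomial. So the cycle lies in the ideal $\mathfrak z=(z_1,\dots,z_m)$.

Since $m>c$, any element of multidegree $(1,\dots,1)$ in the subalgebra generated by cycles of word length at most $c$ is a sum of products of at least two such cycles. It therefore lies in $\mathfrak z^2$. But
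$$\partial(x_1\cdots x_m)=\sum_i\pm\,x_1\cdots x_{i-1}\,z_i\,x_{i+1}\cdots x_m$$
lies in the image of $A$ and not in $\mathfrak z^2$. This is a contradiction. ∎

The fibration $\mathcal L\to Z\to\mathbb CP^\infty$ also shows that Theorem B fails for non-principal fibrations, even over a simply connected base.

## References

[BH] C. Broto, H.-W. Henn, *Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces*, Quart. J. Math. 44 (1993).

[BK] A. K. Bousfield, D. M. Kan, *Homotopy limits, completions and localizations*, Lecture Notes in Math. 304, Springer, 1972.

[CCS1] N. Castellana, J. A. Crespo, J. Scherer, *Deconstructing Hopf spaces*, Invent. Math. 167 (2007); arXiv:math/0404031.

[CCS2] N. Castellana, J. A. Crespo, J. Scherer, *On the cohomology of highly connected covers of finite Hopf spaces*, Adv. Math. 215 (2007), 250–262; arXiv:math/0607201.

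[CCS3] N. Castellana, J. A. Crespo, J. Scherer, *Noetherian loop spaces*, J. Eur. Math. Soc. 13 (2011), 1225–1244. Statements and numbering refer to arXiv:0903.1701.

[DW] W. G. Dwyer, C. W. Wilkerson, *Homotopy fixed-point methods for Lie groups and finite loop spaces*, Ann. of Math. 139 (1994).

[Ev] L. Evens, *A generalization of the transfer map in the cohomology of groups*, Trans. Amer. Math. Soc. 108 (1963).

[Fa] E. Dror Farjoun, *Cellular spaces, null spaces and homotopy localization*, Lecture Notes in Math. 1622, Springer, 1996.

[FM] W. Fulton, R. MacPherson, *Characteristic classes of direct image bundles for covering maps*, Ann. of Math. 125 (1987).

[MM] J. W. Milnor, J. C. Moore, *On the structure of Hopf algebras*, Ann. of Math. 81 (1965), 211–264.

[Ri] D. R. Richman, *Invariants of finite groups over fields of characteristic $p$*, Adv. Math. 124 (1996).

[Sch] L. Schwartz, *Unstable modules over the Steenrod algebra and Sullivan's fixed point set conjecture*, University of Chicago Press, 1994.

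[Sm1] L. Smith, *The cohomology of stable two stage Postnikov systems*, Illinois J. Math. 11 (1967).

[Sm2] L. Smith, *Hopf fibration towers and the unstable Adams spectral sequence*, in Applications of Categorical Algebra, Proc. Sympos. Pure Math. 17, Amer. Math. Soc., 1970.
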